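# Yang–Baxter maps for classical spin chains from a single conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a classical nearest-neighbour chain with confining energy comes from a regular Yang–Baxter map of difference form exactly when its total energy current is conserved. The phase space of a site can be any analytic symplectic manifold, and the same theorem gives a criterion for maps of non-difference form. For non-degenerate interactions, the conservation law forces the two-site phase space to be locally symmetric. Using this, we classify the isotropic, reflection-symmetric ferromagnets on coadjoint orbits of compact groups that come from a regular Yang–Baxter map. The orbit has to be Hermitian symmetric, and the interaction is Calabi's diastasis.

## 1 Introduction

A classical spin chain has a copy of a symplectic manifold $M$ at every site and a Hamiltonian
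$$H=\sum_j h_j,\qquad h_j=h(x_j,x_{j+1}).\tag{1.1}$$
The standard integrable example is the Ishimori–Haldane chain [1], with $M=S^2$ and $h=-\log(1+\mathbf S\cdot\mathbf S')$. In such models the role of the $R$-matrix is played by a Yang–Baxter map [2]. This is a family of symplectic transformations $\varphi(u,v)$ of two sites satisfying
$$\varphi_{12}(v,w)\circ\varphi_{23}(u,w)\circ\varphi_{12}(u,v)=\varphi_{23}(u,v)\circ\varphi_{12}(u,w)\circ\varphi_{23}(v,w).\tag{1.2}$$
It is *regular* if $\varphi(\theta,\theta)$ is the identity. Its infinitesimal generator at that point is then a Hamiltonian density $h(\theta)$, and the resulting chain conserves
$$Q_3=J+\partial_\theta H,\qquad J=\sum_j\{h_j,h_{j+1}\}.\tag{1.3}$$
For maps of *difference form*, which depend only on $u-v$, the density does not depend on $\theta$ and $Q_3$ is the total energy current $J$. The equation $\{H,Q_3\}=0$ is the classical Reshetikhin condition [3]. The question we answer here is whether this one equation is also sufficient.

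For quantum chains the question dates from the early 1980s, and the condition has long served as an integrability test [3,4,5,6]. Hokkyo proved that for Hermitian chains it implies a tower of commuting charges, also when $h$ depends on $\theta$ [7]. Sanatani, Shiraishi and Ishii then constructed an $R$-matrix in the difference-form case [8]. Both results concern finite-dimensional local Hilbert spaces. They do not apply to classical chains, since a solution of the classical condition comes with no quantization that solves the quantum one.

On the classical side, the condition and the boost construction were worked out for the Ishimori–Haldane chain in [9], and classes of lattices with few fields have been classified by their symmetries [10]. Yang–Baxter maps on Grassmannians were found in [11,12]. Hermitian symmetric spaces and Jordan triple systems are also known sources of integrable field theories and lattices [13,14]. We know of no earlier general sufficiency theorem for classical chains, nor of a classification on arbitrary coadjoint orbits.

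In this paper we prove that the Reshetikhin condition is sufficient whenever the energy confines the motion, for maps of both difference and non-difference form. We also show that the statement fails without confinement. The algebraic part of the proof builds on [7,8]. Convergence is a problem of a different kind in the classical case, because every order of the expansion costs a derivative. We solve it by turning the equation for $\varphi$ into a nonlocal Cauchy–Kovalevskaya problem.

Finally, we solve the condition for isotropic ferromagnets on all compact coadjoint orbits at once. For $SU(n)$, for instance, only the Grassmannians survive, each with a unique Hamiltonian up to normalization.

## 2 Setting

**Notation.** Let $M$ be a connected real analytic symplectic manifold with form $\omega$ and Poisson tensor $\pi$. Time evolution is $\dot f=\{H,f\}$. To include logarithmic interactions we allow a singular set $\Sigma\subset M\times M$. This is a closed analytic subset, possibly empty, which misses the diagonal and has codimension at least two in each slice $\{x\}\times M$ and $M\times\{x\}$. We write $U$ for its complement and only consider configurations in which neighbouring pairs lie in $U$. On any finite chain, open or periodic, these form a connected manifold.

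A *local function* of range $r$ is an analytic function $f(x_1,\dots,x_r)$ of such configurations. It may also depend analytically on a parameter $\theta$ in an open interval. We write $f_j=f(x_j,\dots,x_{j+r-1})$, and $\partial_i$ for the differential in $x_i$. The density $h$ is a real local function of range two.

**Extensive functions.** An extensive function is a formal sum $F=\sum_{j\in\mathbb Z}f^{(j)}$, where $f^{(j)}$ depends on the sites $j,\dots,j+r-1$ for some fixed $r$. Each $\partial_iF$ is a finite sum, and we identify two extensive functions when all these differentials agree. Constants and telescoping sums are thus zero. The termwise Poisson bracket makes extensive functions into a Lie algebra.

We call $F$ *homogeneous* if $F=\sum_jf_j$ for a single density $f$. It then defines a function $F^{(L)}=\sum_{j=1}^Lf_j$ on the periodic chain of length $L$, and this assignment respects brackets up to additive constants. If $F^{(L)}$ is constant for some $L\ge 2r-1$, then $F=0$ by analyticity.

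**Boost.** As for quantum chains [15], we define
$$B=\sum_j j\,h_j,\qquad \mathcal DF=\partial_\theta F+\{F,B\},\qquad Q_2=H,\qquad Q_{r+1}=\mathcal DQ_r.\tag{2.1}$$
The operator $\mathcal D$ is a derivation of the bracket, and $Q_3$ agrees with (1.3).

**Yang–Baxter maps.** We consider maps $\varphi(u,v)$ that are jointly analytic on a neighbourhood of $\{u=v\}\times U$, and write $R(u,v)f=f\circ\varphi(u,v)$. We call $\varphi$ a *regular Yang–Baxter map for $h$* if (1.2) holds near $u=v=w$ and there is an analytic two-site function $k(u,\theta)$ with
$$-\partial_\theta R(u,\theta)f=\{k,R(u,\theta)f\},\qquad R(\theta,\theta)=1,\qquad k(\theta,\theta)=h(\theta).\tag{2.2}$$
Such maps are symplectic.

**Stability.** We call the chain *stable* if, for each $\theta$ and for arbitrarily large $L$, some set $\{H^{(L)}\le E\}$ has a compact connected component with non-empty interior. This holds if $M$ is compact and $h\to+\infty$ at $\Sigma$. It also holds for any $M$ if $h$ has a strict local minimum at a point of the diagonal.

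**Theorem 1.** *For a stable chain the following are equivalent.*

* *(a) $\{H,Q_3\}=0$ for all $\theta$.*
* *(b) All $Q_r$ are homogeneous, and they are in involution on the infinite chain and on every periodic chain.*
* *(c) There is a regular Yang–Baxter map for $h$.*

*The map is unique near $u=v$. It is of difference form if $h$ does not depend on $\theta$.*

## 3 Approach

Let $R_j$ act on the sites $j,j+1$ and put $\hat f=\{f,\cdot\}$. In terms of these operators, (1.2) reads
$$R_1(u,v)R_2(u,\theta)R_1(v,\theta)=R_2(v,\theta)R_1(u,\theta)R_2(u,v).\tag{3.1}$$
Differentiating in $v$ at $v=\theta$ gives the Sutherland equation, which is the usual tool for recovering a quantum $R$-matrix from its Hamiltonian [6,8]:
$$\hat h_2R_1R_2-R_1R_2\hat h_1=R_1R_2'-R_1'R_2 .\tag{3.2}$$
Here $R=R(u,\theta)$, $h=h(\theta)$, and a prime stands for $-\partial_\theta$. Since $R'=\hat kR$ and $R\hat fR^{-1}=\widehat{Rf}$, equation (3.2) says that the three-site function
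$$d_1=h_2-R_1R_2h_1+k_1-R_1k_2\tag{3.3}$$
is constant. Explicitly, writing $\varphi=(Y,Z)$,
$$k(a,x)-k\big(Z(a,x),\tilde x\big)=h\big(Y(a,x),Y(Z(a,x),\tilde x)\big)-h(x,\tilde x)+\text{const}.\tag{3.4}$$

We first prove that (a) implies (b). This is the only step that uses stability. We then show that (b) removes all obstructions to solving (3.2) as a power series, that the series converges, and that (3.2) implies (3.1). The division into a recursion for the Sutherland equation and a four-site consistency argument follows [8].

## 4 Computing Poisson brackets

**Densities.** We will repeatedly use the following fact. For $f$ of range $r\ge2$,
$$\sum_jf_j=0\quad\Longrightarrow\quad f_1=w_1-w_2+\text{const},\qquad w\text{ of range }r-1.\tag{4.1}$$

Suppose first that $r\geq3$. The hypothesis gives $\partial_1\partial_rf_1=0$. With the middle variables fixed, $x_1$ and $x_r$ run over connected sets containing $x_2$ and $x_{r-1}$. Hence $f_1=a_1+b_2$ with $a=f|_{x_r=x_{r-1}}$ and $b$ both of range $r-1$. Then $f_1=(a+b)_1-(b_1-b_2)$, which lowers the range.

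For $r=2$ the hypothesis gives $\partial_1f=\lambda(x_1)$ and $\partial_2f=-\lambda(x_2)$ for a closed one-form $\lambda$ on $M$. This form is exact on a slice of $U$. Every loop in $M$ can be deformed into that slice, so $\lambda=dw$. This proves (4.1).

Now let $Q=\sum q_j$ commute with $H$, so that $\{q_j,H\}=w_j-w_{j+1}+\text{const}$. Then
$$\{Q,B\}=\sum_j\Big(w_j+\sum_i(i-j)\{q_j,h_i\}\Big).\tag{4.2}$$
Thus $\mathcal DQ$ is homogeneous, and its range exceeds that of $Q$ by at most one.

**Bounded motion.** For a stable chain and homogeneous $F$,
$$\{H,\{H,F\}\}=0\quad\Longrightarrow\quad\{H,F\}=0 .\tag{4.3}$$
Indeed, choose a large $L$ for which a sublevel set has a compact component $N$ with non-empty interior. The flow of $H^{(L)}$ preserves $N$. Along an orbit in $N$, the function $F^{(L)}$ is bounded and has constant second time derivative, so it is constant. Hence $\{H^{(L)},F^{(L)}\}$ vanishes on $N$, and by analyticity everywhere.

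**The tower of charges.** With (4.3) in place of a Hilbert–Schmidt argument, we can run the induction of [7]. Assume (a), and suppose that $Q_r$ is homogeneous and commutes with $H$. Then $Q_{r+1}$ is homogeneous by (4.2). Applying $\mathcal D$ to $\{H,Q_r\}=0$ gives
$$\{H,Q_{r+1}\}=-\{Q_3,Q_r\}.$$
The right-hand side commutes with $H$ by the Jacobi identity, so it vanishes by (4.3). Hence all $Q_r$ are conserved.

The other brackets reduce to these by the Jacobi identity, as in [5]. If $\{Q_r,Q_s\}=0$ for all $s$, then $\{Q_{r+1},Q_s\}=-\{Q_r,Q_{s+1}\}=0$ for all $s$.

On periodic chains, (4.1) now gives $\{Q_r^{(L)},Q_s^{(L)}\}=c_{rs}L$ with $c_{rs}$ independent of $L$. We have $c_{2s}=0$ by the proof of (4.3). The flow of $Q_r^{(L)}$ therefore preserves $N$, where $Q_s^{(L)}$ is bounded, and so $c_{rs}=0$. This proves (b).

**Independent charges.** Call $h$ *non-degenerate* if its mixed Hessian $\partial_1\partial_2h$ is invertible at some point, and hence on a dense open set. In that case, (b) provides at least $\lfloor L/3\rfloor$ functionally independent charges on the periodic chain of length $L$.

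To see this, let $q$ be a density of range $r$ for $Q_r$. The only terms of $\mathcal DQ_r$ that contain both $x_1$ and $x_{r+1}$ are $r\{q_1,h_r\}$ and $\{q_2,h_1\}$. Conservation of $Q_r$ says that $\partial_1\partial_{r+1}$ annihilates $\{q_1,h_r\}+\{q_2,h_1\}$. By induction,
$$\partial_1\partial_rQ_r=(r-2)!\,(\partial_1\partial_2h_1)\,\pi\,(\partial_2\partial_3h_2)\,\pi\cdots\pi\,(\partial_{r-1}\partial_rh_{r-1})\not\equiv0 .$$
Consider the tensor $\Delta_m=\det(\partial_iQ_r)$, with $1\le i\le m-1$ and $2\le r\le m$. It involves the $3m-3$ sites $2-m,\dots,2m-2$, and only the entry $\partial_{m-1}Q_m$ depends on the last of them. Therefore
$$\partial_{2m-2}\Delta_m=\Delta_{m-1}\otimes\partial_{m-1}\partial_{2m-2}Q_m ,\qquad \Delta_1=1 .$$
It follows that $\Delta_m\not\equiv0$, so $Q_2,\dots,Q_m$ are independent when $L\ge3m-3$.

**The role of stability.** A telescoping term in $h$ leaves $H$ unchanged but affects the boost [5]. This gives a simple counterexample to Theorem 1 without stability. Take $M=\mathbb R^6$ with $\{p_i,q_i\}=1$ for $i=0,1,2$, and
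$$h(x,y)=f(x)+g(x)-g(y),\qquad f=p_0p_1,\qquad g=q_1p_2+\tfrac12q_2^2 .$$
The densities of $Q_3,Q_4,Q_5$ are $p_0p_2$, $p_0q_2$ and $-p_0q_1$. Thus (a) holds, but $\{H,Q_5\}$ has density $-p_0^2$. We show below that (c) always implies conservation of all $Q_r$, so (c) fails too.

## 5 Constructing the Yang–Baxter map

### 5.1 Formal solution

Fix $u$ and expand everything in $\varepsilon=u-\theta$, so that the prime is $\partial_\varepsilon$. Any series $k=h(u)+O(\varepsilon)$ of two-site functions defines a formal $R$ by (2.2). Put
$$\tau_j=\cdots R_{j-2}R_{j-1},\qquad \tau=\cdots R_{-1}R_0R_1\cdots,\qquad \kappa_j=\tau_jk_j,\qquad K=\sum_j\kappa_j .$$
Since $R=1+O(\varepsilon)$, only finitely many factors act on a given local function at each order. The coefficients of $K$ are extensive functions, and $\tau'=\hat K\tau$. Hence $\tau$ acts termwise as an automorphism of the Lie algebra of series of extensive functions.

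Applying $\tau_j$ to the translate $d_j$ of (3.3) gives
$$h_{j+1}-\tau h_j=\kappa_{j+1}-\kappa_j+\tau_jd_j .\tag{5.1}$$
Suppose that $d=\varepsilon^n\delta+O(\varepsilon^{n+1})$ up to constants. This is automatic for $n=1$. Summing (5.1) with weights $1$ and $j$, we find
$$H-\tau H=\varepsilon^n\sum_j\delta_j+O(\varepsilon^{n+1}),\qquad K=\tau B-B+H+O(\varepsilon^n).\tag{5.2}$$
We insert the second relation in $\partial_\theta(\tau F)=\tau\partial_\theta F-\{K,\tau F\}$. For every extensive $F$ this yields
$$\mathcal D(\tau F)=\tau(\mathcal DF)+\{\tau F,H\}+O(\varepsilon^n).\tag{5.3}$$

**Removing the obstruction.** Assume (b) and put $E_r=\tau Q_r-Q_r=O(\varepsilon)$. By (5.3),
$$\mathcal DE_r=E_{r+1}+\{E_r,H\}+O(\varepsilon^n).$$
If all $E_r$ are $O(\varepsilon^p)$ with $1\le p\le n$, this equation shows that all $E_r'$ are $O(\varepsilon^p)$. Then all $E_r$ are $O(\varepsilon^{p+1})$. It follows that $E_2=O(\varepsilon^{n+1})$, and (5.2) gives $\sum\delta_j=0$.

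By (4.1) we can write $\delta_1=w_1-w_2+\text{const}$ with $w$ of range two. Replacing $k$ by $k-\varepsilon^nw$ changes $R$ only at order $\varepsilon^{n+1}$, so it removes $\delta$ from (3.3). By induction we obtain a formal solution of (3.2), with coefficients analytic in $u$ and on $U$.

At each step $w$ is unique up to a constant, so $R$ is unique. If $h$ does not depend on $\theta$, the recursion does not involve $u$, and $R$ depends only on $u-\theta$.

**The converse.** If (c) holds, then $d$ is constant. Hence $\tau H=H$, and (5.3) has no error term. Suppose that $\tau Q_r=Q_r$ for all $u$. The first order in $\varepsilon$ gives $\{H,Q_r\}=0$, and then (5.3) gives $\tau Q_{r+1}=Q_{r+1}$. So all $Q_r$ are conserved, and in particular (c) implies (a).

### 5.2 Convergence

We use the holomorphic version of the Nirenberg–Nishida theorem [16]. Let $X_r$, $\rho\le r\le2\rho$, be Banach spaces with $X_r\subset X_s$ and $\|\cdot\|_s\le\|\cdot\|_r$ for $s<r$. Suppose that for all $s<r$ the map $\mathcal F(\varepsilon,\psi)$ is holomorphic from $\{|\varepsilon|<\eta,\ \|\psi\|_r<\eta\}$ to $X_s$. Suppose also that its norm and its Lipschitz constant in $\psi$ are at most $\text{const}/(r-s)$. Then $\psi'=\mathcal F(\varepsilon,\psi)$, $\psi(0)=0$, has a holomorphic solution in $X_\rho$ for small $\varepsilon$.

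To apply this, we will express $dk$ through $\varphi$ with no loss of domain.

**Function spaces.** Fix $(p,q)\in U$, and complexify analytic coordinates centred at $p$ and at $q$. Let $\Omega_r$ be the disjoint union of two polydiscs
$$|a|<2r,\qquad |x|<r,$$
one around $(p,q)$ and one around $(q,q)$. Choose $\rho$ so that $h$ and $\pi$ are holomorphic and bounded for $|a|,|x|<6\rho$.

Let $X_r$ consist of the holomorphic coordinate-valued maps $\psi$ on $\Omega_r$ for which $\|\psi\|_r=\sup|\psi|+\sup|d\psi|$ is finite. We include $u$, in a small complex disc, as an extra variable that is never differentiated. Write $\varphi=(Y,Z)=\mathrm{id}+\psi$, with $\|\psi\|_r<2\eta$ and $\eta$ small compared with $\rho$ and $1$.

**Solving for the generator.** In (3.4) set $\tilde x=q$, which has coordinate $0$. The equation becomes
$$k-k\circ\zeta=\gamma+\text{const},\qquad \zeta(a,x)=\big(Z(a,x),0\big),\qquad \gamma=h(Y,Y\circ\zeta)-h(x,0).\tag{5.4}$$
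We have $|Z|<r+2\eta\le 3r/2$. Because the two radii are unequal, $\zeta$ maps all of $\Omega_r$ into a compact subset of the polydisc around $(q,q)$.

Moreover, $\zeta\circ\zeta=(Z(Z,0),0)$, and its derivative contains the factor $\partial_aZ=O(\eta)$. So $(\zeta^*)^2$ has norm at most $1/2$ on bounded holomorphic one-forms. The differential of (5.4), namely $(1-\zeta^*)\xi=d\gamma$, therefore has the unique bounded solution
$$\xi=\sum_{m\ge0}(\zeta^*)^m\,d\gamma .\tag{5.5}$$
It is bounded on $\Omega_r$ uniformly in $r$, $\varepsilon$ and $\psi$. Its value at each point is holomorphic in $(\varepsilon,\psi)$. Together with the bound, this makes $\xi$ holomorphic in $(\varepsilon,\psi)$ for the supremum norm.

**The evolution equation.** Applied to the coordinate functions, (2.2) now becomes
$$\psi'=\mathcal F(\varepsilon,\psi):=\pi\big(\xi,\,d(\mathrm{id}+\psi)\big),\qquad\psi(0)=0 .\tag{5.6}$$
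The right-hand side is uniformly bounded on $\Omega_r$. Cauchy's estimate in $(a,x)$ gives $\|\mathcal F\|_s\le\text{const}/(r-s)$. Cauchy's estimate in $\psi$ gives a Lipschitz bound of the same form on $\|\psi\|_r<\eta$. Hence (5.6) has a holomorphic solution.

At $\varepsilon=0$ we have $(\zeta^*)^2=0$ on one-forms. So (5.6) and $(1-\zeta^*)\xi=d\gamma$ determine the Taylor coefficients of $\psi$ and $\xi$ recursively, as germs at the two centres. The formal $\varphi$ and $dk$ of Section 5.1 satisfy the same equations, so they converge near $(p,q)$. This point was arbitrary and $U$ is connected. Therefore $k$ converges as well, once its additive constant is fixed at a base point.

### 5.3 The Yang–Baxter equation

It remains to deduce (3.1). Define
$$\mathsf L_j=R_{j+1}(v,\theta)R_j(u,\theta),\qquad \mathsf M_j=R_j(u,v)\,R_{j+1}(u,\theta)R_j(v,\theta)\,R_{j+1}(u,v)^{-1}.$$
We must show that $\mathsf L_1=\mathsf M_1$. By regularity this holds at $\theta=v$.

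Since $R_1$ and $R_3$ commute, $\mathsf L_1\mathsf L_2=(R_2R_3)(v,\theta)\,(R_1R_2)(u,\theta)$. Using (3.2) twice gives
$$\hat h_3\mathsf L_1\mathsf L_2-\mathsf L_1\mathsf L_2\hat h_1=\mathsf L_1\mathsf L_2'-\mathsf L_1'\mathsf L_2 .\tag{5.7}$$
Exchange $u$ and $v$ in (5.7), and multiply by $R_1(u,v)$ on the left and $R_3(u,v)^{-1}$ on the right. These factors do not depend on $\theta$, and they commute with $\hat h_3$ and $\hat h_1$ respectively. Hence $\mathsf M$ also satisfies (5.7).

Expand around a point $u=v=\theta=\theta_0$, and suppose that $\mathsf M_j-\mathsf L_j$ has a non-zero homogeneous part $V_j$ of lowest degree $n\ge1$. Then $V_j$ is a vector field on the sites $j,j+1,j+2$. Subtracting the two versions of (5.7), we get $V_1'=V_2'$ in degree $n-1$. A vector field on finitely many sites that equals its own translate is zero. So $V_1$ does not depend on $\theta$. It vanishes at $\theta=v$, which is a contradiction.

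This proves (3.1) and completes the proof of Theorem 1.

## 6 Solutions

We now fix $\theta$ and ask when a given Hamiltonian conserves a charge
$$J+\sum_jf(x_j,x_{j+1})\tag{6.1}$$
for some two-site function $f$. By Section 5.1, this is necessary for $h$ to come from a regular Yang–Baxter map, of difference form or not.

### 6.1 Non-degenerate interactions

Let unbarred and barred subscripts denote derivatives of $h(x,y)$ in $x$ and $y$. Where the mixed Hessian is invertible, it defines a pseudo-Riemannian metric on $U$,
$$g=2h_{i\bar\jmath}\,dx^idy^j .$$
This metric and its curvature are familiar from optimal transport [17].

**Theorem 2.** *If $h$ is non-degenerate and a charge (6.1) is conserved, then $g$ is locally symmetric.*

**The three-site condition.** By the Jacobi identity the four-site terms in $\{H,J\}$ cancel, leaving the density $W=\{h_1+h_2,\{h_1,h_2\}\}$. Call the three variables $x,b,y$, and choose locally a torsion-free connection with $\nabla\omega=0$. At the point $b$ put
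$$\alpha=\partial_bh(x,b),\qquad\beta=\partial_bh(b,y),\qquad S^-=\nabla_b\alpha,\qquad S^+=\nabla_b\beta .$$
The velocities of $b$ under $h_1$ and $h_2$ are $v_\alpha=\pi(\alpha,\cdot)$ and $v_\beta=\pi(\beta,\cdot)$. Let $P^-$ be the covariant time derivative of $\alpha$ under the flow of $h_1$, and $P^+$ that of $\beta$ under $h_2$. Differentiating $\{h_1,h_2\}=\pi(\alpha,\beta)$ gives
$$W=S^+(v_\alpha,v_\alpha)-S^-(v_\beta,v_\beta)+P^+(v_\alpha)-P^-(v_\beta).\tag{6.2}$$
Here $S^-,P^-$ do not depend on $y$, and $S^+,P^+$ do not depend on $x$.

Conservation of (6.1) requires $\partial_x\partial_y$ to annihilate $W+\{h_1,f_2\}+\{h_2,f_1\}$. The two extra terms have the same form as the last two terms of (6.2).

Fix a generic $b$. By non-degeneracy, $\alpha$ and $\beta$ serve as local coordinates for generic $x$ and $y$. Applying $\partial_\alpha^2\partial_\beta^3$ kills everything except the first term of (6.2), and $\partial_\alpha^3\partial_\beta^2$ kills everything except the second. Therefore
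$$\partial_\beta^3S^+=0,\qquad\partial_\alpha^3S^-=0 .\tag{6.3}$$
By continuity these identities hold wherever $g$ is defined. They do not depend on the connection, which changes $S^\pm$ only by linear terms.

**Curvature.** With $\beta_k=h_k(x,y)$, the only non-zero Christoffel symbols of $g$ are $\Gamma^k_{ij}=h^{k\bar l}h_{ij\bar l}=\partial h_{ij}/\partial\beta_k$ and their barred counterparts. The curvature is therefore encoded in the single tensor
$$\frac{\partial^2h_{ij}}{\partial\beta_k\partial\beta_l}=h^{k\bar m}h^{l\bar n}\mathcal R_{ij\bar m\bar n},\qquad \mathcal R_{ij\bar m\bar n}=h_{ij\bar m\bar n}-h_{ij\bar p}\,h^{q\bar p}\,h_{q\bar m\bar n}.\tag{6.4}$$
The left-hand side carries only unbarred indices, so its covariant derivative in $y$ is an ordinary derivative. Thus $\partial_\beta^3S^+=0$ says exactly that the curvature is parallel in the $y$ directions. The other identity says the same for the $x$ directions. Hence (6.3) is *equivalent* to local symmetry of $g$, which proves Theorem 2.

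### 6.2 Isotropic ferromagnets

Let $M$ be a coadjoint orbit of a compact connected semisimple group $G$. We call $h$ an *isotropic ferromagnet* if it is $G$-invariant, satisfies $h(x,y)=h(y,x)$, and near the diagonal has the form
$$h=\text{const}+\tfrac12\operatorname{dist}_C(x,y)^2+O(\operatorname{dist}_C^3)\tag{6.5}$$
for some Riemannian metric $C$.

Recall that an analytic Kähler metric with local potential $\Phi$ has the diastasis [18]
$$D(z,w)=\Phi(z,\bar z)+\Phi(w,\bar w)-\Phi(z,\bar w)-\Phi(w,\bar z).$$
We normalize it to agree with the squared distance at leading order. It restricts to the diastasis of any complex submanifold, and it is additive on products. On a round sphere of radius $\varrho$ it equals $-8\varrho^2\log\cos(\vartheta/2)$, where $\vartheta$ is the angle between the two points.

**Theorem 3.** *An isotropic ferromagnet conserves a charge (6.1) if and only if $(M,C)$ is a Hermitian symmetric space, $\omega$ is a multiple of the Kähler form on each irreducible factor, and $h=\frac12D+\mathrm{const}$. In that case $J$ itself is conserved.*

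We first prove necessity. The standard facts on symmetric spaces that we use can be found in [19].

**The orbit.** The exchange of $x$ and $y$ is an isometry of $g$. Its fixed set, the diagonal, is therefore totally geodesic, and the induced metric is $-2C$. By Theorem 2, $C$ is locally symmetric. Since $M$ is compact and simply connected, it is a symmetric space of compact type.

The harmonic representative $\omega_0$ of the class of $\omega$ is then parallel and $G$-invariant. By averaging, $\omega-\omega_0$ is the differential of a $G$-invariant one-form. Such a form vanishes, because the stabilizer of a point contains a maximal torus, which fixes no non-zero tangent vector. So $\omega$ is parallel. It follows that each irreducible factor of $M$ is Hermitian symmetric, with $\omega$ a multiple of its Kähler form.

**Enhanced symmetry.** The geodesic symmetry of $g$ at a point $(o,o)$ preserves the $x$ and $y$ directions, since these are parallel distributions. It is thus a product map. It also preserves the diagonal, where it acts as the geodesic symmetry $s_o$ of $M$. So it equals $s_o\times s_o$.

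Consequently $h(s_ox,s_oy)-h(x,y)$ has vanishing mixed Hessian near $(o,o)$. By (6.5) it vanishes to first order on the diagonal, so it is zero. By analyticity, $h$ is invariant near the whole diagonal under the compact group $\hat G$ generated by all $s_o$. This group is the identity component of the isometry group, and it preserves $\omega$.

Near the diagonal we may now average $f$ over $\hat G$. This makes $f$ symmetric, since a geodesic symmetry exchanges any two given points. Reflecting the chain then fixes $H$ and $\sum f_j$ and reverses the sign of $J$. Hence $\{H,J\}=0$.

**The two-body motion.** Use the Levi-Civita connection of $C$ in (6.2), and identify vectors with covectors. Applying $\partial_\alpha^3\partial_\beta$ to $W$ and using (6.3) shows that $P^-$ is a polynomial of degree at most two in $\alpha$. It is odd because of the symmetry $s_b$, so it is linear. We can therefore read it off from the quadratic term in (6.5), for which $\alpha=b-x$ and $\dot x=-\dot b$. This gives
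$$P^-=2v_\alpha .\tag{6.6}$$

To solve this equation we use the polysphere theorem [20]. If $M$ has rank $r$, it contains a complex, totally geodesic product of $r$ round spheres, each lying in one irreducible factor. This product is an orbit of $SU(2)^r$ acting through $\hat G$, and a product of great circles in it is a maximal flat. Any pair of points can be moved into this flat by $\hat G$.

For a pair in a maximal flat, the gradients of an invariant function are tangent to the flat. The flow of $h$ therefore preserves the set of pairs in the polysphere. There $h$ is a function of the $r$ angles $\vartheta_i$ between the components of $x$ and $b$.

On the $i$-th sphere, of radius $\varrho_i$, the two points rotate about their midpoint at fixed $\vartheta_i$. Let $e_i$ be the unit vector at $b$ pointing away from the midpoint. Then
$$\alpha_i=\frac1{\varrho_i}\frac{\partial h}{\partial\vartheta_i}\,e_i,\qquad \nabla_te_i=\frac{\cot(\vartheta_i/2)}{\varrho_i}\,\dot b_i .$$
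By (6.5), $\dot b_i$ is generically non-zero. So (6.6) is equivalent to $\partial h/\partial\vartheta_i=2\varrho_i^2\tan(\vartheta_i/2)$, that is,
$$h=\text{const}-4\sum_i\varrho_i^2\log\cos(\vartheta_i/2)=\text{const}+\tfrac12D .\tag{6.7}$$
By analyticity this holds on all of $U$.

**Sufficiency.** Let $h=\frac12D$. The irreducible factors decouple, so we may take $M$ irreducible. Then $v_\alpha=cI\alpha$, where $I$ is the complex structure and $c$ is a constant.

The metric $g$ is a multiple of the real part of $\Phi_{z\bar w}(z,\bar w)\,dz\,d\bar w$. This is the holomorphic continuation of the symmetric Kähler metric, so $g$ is locally symmetric and (6.3) holds. The symmetry $s_b$ makes $S^\pm$ even. By (6.4),
$$S^+(v,v)=|v|^2+\tfrac12\mathcal R(v,v,\beta,\beta),\qquad S^-(v,v)=|v|^2+\tfrac12\mathcal R(\alpha,\alpha,v,v),$$
with $\mathcal R$ evaluated at $(b,b)$. The tensor $\mathcal R$ is invariant under $I$, which belongs to the isotropy group. Hence $\mathcal R(I\alpha,I\alpha,\beta,\beta)=\mathcal R(\alpha,\alpha,I\beta,I\beta)$, and the quartic terms in (6.2) cancel.

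The polysphere computation gives $P^-=2v_\alpha$, and by reflection $P^+=2v_\beta$. These terms cancel too, and we are left with
$$W=|v_\alpha|^2-|v_\beta|^2=X(x,b)-X(b,y),\qquad X(x,b)=c^2|\partial_bh(x,b)|^2 .$$
In the second equality we used that $X$ is invariant and hence symmetric. The identity extends from a neighbourhood of the diagonal by analyticity. So $\{H,J\}=0$, which completes the proof of Theorem 3.

## 7 Properties of the models

**Hermitian symmetric chains.** On an irreducible factor, $D$ is a positive multiple of $-\log|\langle x|y\rangle|^2$. Here $|x\rangle$ is the unit vector that represents $x$ in the minimal equivariant projective embedding. The singular set meets each slice in a complex hypersurface, and $D\to+\infty$ there. These chains are thus stable and non-degenerate. By Theorem 1 each of them has infinitely many independent charges in involution and a Yang–Baxter map of difference form. This includes the two exceptional spaces, with groups $E_6$ and $E_7$. For $M=S^2$ we recover the Ishimori–Haldane chain.

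**Excluded orbits.** For simple $G$, the connected automorphism group of a flag manifold $G^{\mathbb C}/P$ is the adjoint group of $G^{\mathbb C}$, with three exceptions [21]. These are
$$Sp(n)/(U(1)\times Sp(n-1))=\mathbb{CP}^{2n-1},\qquad SO(2n+1)/U(n)=SO(2n+2)/U(n+1),$$
and the five-dimensional quadric as an orbit of $G_2$. Outside these cases $\hat G$ is the image of $G$, so Theorem 3 allows only the Hermitian symmetric orbits of $G$ itself. In particular, no isotropic ferromagnet on an $SU(n)$ orbit with three or more distinct eigenvalues comes from a regular Yang–Baxter map.

**Discrete time.** For any chain satisfying the conditions of Theorem 1, consider the equations
$$(y_j,a_{j+1})=\varphi(u,\theta)(a_j,x_{j+1}),\qquad j\in\mathbb Z/L .$$
For small $u-\theta$, the implicit function theorem gives a unique solution near $a=y=x$. The Taylor series of the map $x\mapsto y$ is the operator $\tau$ of Section 5.1. This map is therefore symplectic and commutes with the flows of all $Q_r$. To first order it is the flow of $H(\theta)$ for time $u-\theta$.

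## 8 Conclusions and Discussion

We have shown that a single Poisson bracket decides whether a stable classical chain, or a family of such chains, comes from a regular Yang–Baxter map. When the bracket vanishes, the boost produces charges in involution and a convergent recursion produces the map. For non-degenerate interactions the same bracket forces the metric $g$ to be locally symmetric, and this was enough to find all isotropic ferromagnets of this type on compact orbits.

Several questions remain open. We obtain a number of independent charges proportional to $L$, but we do not prove Liouville integrability, which requires $\frac12L\dim M$ of them. Our maps are constructed near $u=v$, and their continuation in the spectral parameters is a separate problem. Theorem 3 assumes reflection symmetry and positivity of $C$, while Theorem 2 needs neither of these, nor isotropy. It could therefore be the starting point for a classification of all non-degenerate chains, including anisotropic ones.
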